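\documentclass[reqno]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Gal}{\mathrm{Gal}}

\begin{document}

\title[Prime curvatures]{Circle packings that contain every admissible prime}
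\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary: 52C26, 11E16, 30F40. Secondary: 11R37, 11N36, 20H10.}
\keywords{circle packing, local-global principle, Bianchi group, ring class field}

\begin{abstract}
The local-global conjecture for prime curvatures is proved, with no exceptional primes, for the cubic strip packing and for Kleinian circle packings over every imaginary quadratic field. In the latter case the set of prime curvatures can be prescribed by congruences. For the Apollonian strip packing, and for every immediate tangency packing that contains a line, we show that there are Chebotarev sets which consist entirely of curvatures and account for as large a proportion of the admissible primes as desired. The proofs use class groups of binary quadratic forms in place of the circle method and spectral gaps.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

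Throughout, $K$ is an imaginary quadratic field, $\cO$ is its ring of integers, and $\Delta$ is its discriminant. Martin \cite{martin} attaches to $K$ a family of circle arrangements $\cS_D$ as a common home for integral circle packings. The basic arithmetic question about such a packing is which integers occur as curvatures. An integer is \textit{admissible} if it is congruent to some curvature to every modulus, and the local-global conjecture \cite{lagarias,sanden,fsz} predicts that all but finitely many admissible integers occur. This paper gives packings in which every admissible prime occurs.

Earlier results leave an exceptional set that may be infinite. Sarnak \cite{sarnak} showed that a primitive Apollonian packing has infinitely many prime curvatures. Bourgain and Kontorovich \cite{bourgain} showed that it misses $O(X^{1-\eta})$ admissible integers up to $X$, for some $\eta>0$. That bound was extended to other packings by Zhang \cite{zhang}, by Fuchs, Stange, and Zhang \cite{fsz}, and by Martin \cite{martin}. In the other direction, Haag, Kertzer, Rickards, and Stange \cite{haag} disproved the conjecture for many Apollonian packings, and \cite{shi,eisenstein} do the same for other shapes. The families they exclude consist of fixed multiples of squares, so the conjecture for primes is unaffected. To our knowledge it has not been proved for any Kleinian circle packing.

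Section \ref{sec:2} sets up coordinates and records the observation behind all of our results. When a packing is preserved by $\PSL_2(\bZ)$, each of its circles contributes all the primitive values of a binary quadratic form. The forms used in the works above are shifted by a constant, and each one reaches a set of primes of density zero. Ours are not shifted, and a definite one reaches an entire Chebotarev class. Section \ref{sec:3} shows that for one classical packing a single form is enough.

\begin{theorem}\label{thm:intro1}
The prime curvatures of the cubic strip packing are exactly $2$ and the primes congruent to $1$ modulo $4$. These are all of its admissible primes.
\end{theorem}

That proof is short, and it rests on a coincidence. In Section \ref{sec:4} we remove the need for a coincidence by building a packing around any finite list of class groups.

\begin{theorem}\label{thm:intro2}
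Let $R\subset(\bZ/q\bZ)^\times$ be nonempty, closed under negation, and free of squares. For every $K$, some $\cS_D$ contains a Kleinian packing whose prime curvatures are exactly the primes with residue in $R$. These are all of its admissible primes.
\end{theorem}

For example, one may take $R=\{2,3\}$ modulo $5$. If $q$ is a product of $k$ distinct primes congruent to $1$ modulo $4$ and $R$ is the set of nonsquare units, the packing contains a proportion $1-2^{-k}$ of all primes.

Section \ref{sec:5} returns to packings that are given in advance, where infinitely many class groups may be needed.

\begin{theorem}\label{thm:intro3}
Let $\cP\subset\cS_D$ be a Kleinian packing whose group contains a congruence subgroup of $\PSL_2(\bZ)$, and let $\eps>0$. There are a finite Galois extension $L/\bQ$ and a union $\Sigma$ of conjugacy classes in $\Gal(L/\bQ)$ such that
\begin{enumerate}[(i)]
\item every prime that is unramified in $L$ and has Frobenius in $\Sigma$ is a curvature;
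\item the other admissible primes have upper density less than $\eps$ among all primes.
\end{enumerate}
\end{theorem}

This applies to the Apollonian strip packing and to all of Martin's immediate tangency packings that contain a line (Corollary \ref{cor:itp}). As a count of missing primes it is weaker than a power saving. Its point is that (i) has no exceptions, so it also applies along sequences of primes that are too sparse for any bound $O(X^{1-\eta})$ to detect (Corollary \ref{cor:sparse}).

We do not prove the corrected local-global conjecture for all integers in any packing. Nor do we prove that the Apollonian strip packing misses only finitely many admissible primes, and we say nothing about bounded packings. Proposition \ref{prop:limit} shows that a finite list of definite forms already fails on products of two primes.

\section{Background}\label{sec:2}

Following \cite{martin}, an oriented circle $C$ has a curvature $r$, a cocurvature $\hat r$, and a curvature-center $\zeta$, subject to $|\zeta|^2-\hat rr=1$. Its equation is $r|z|^2-2\Re(\overline z\zeta)+\hat r=0$. For a positive integer $D$, the arrangement $\cS_D$ consists of the circles with $i\sqrt D\zeta\in\cO$ and $i\sqrt D\hat r,i\sqrt Dr\in\sqrt\Delta\bZ$. We use the coordinates
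\[(a,b,c)=\sqrt{D/|\Delta|}\,(\hat r,\,2\Re\zeta,\,r),\qquad h=2\sqrt D\,\Im\zeta.\]
Then $i\sqrt D\zeta=(b\sqrt\Delta-h)/2$, and $\cS_D$ is the set of $(a,b,c,h)\in\bZ^4$ with
\begin{equation}\label{eq:quadric}h^2-\Delta d=4D,\qquad\text{where }d=b^2-4ac.\end{equation}
M\"obius transformations act linearly on these coordinates. They preserve the bilinear form $\langle\cdot,\cdot\rangle$ whose quadratic form is $(h^2-\Delta d)/4D$. If $M\in\PSL_2(\bC)$ has bottom row $(\beta,\delta)$, then
\begin{equation}\label{eq:action}c(MC)=a|\beta|^2+\frac{\Im\big((b\sqrt\Delta-h)\beta\overline\delta\big)}{\sqrt{|\Delta|}}+c|\delta|^2.\end{equation}

Let $F_C(x,y)=ax^2+bxy+cy^2$. We write $\Lambda(m)$ and $\Lambda_\bZ(m)$ for the principal congruence subgroups of level $m$ in $\PSL_2(\cO)$ and $\PSL_2(\bZ)$. They are torsion-free for $m\geq3$.

\begin{lemma}\label{lem:form}
Let $C\in\cS_D$. If $M\in\PSL_2(\bZ)$ has bottom row $(x,y)$, then $c(MC)=F_C(x,y)$ and $h(MC)=h(C)$. If $M\in\Lambda(m)$, then $c(MC)\equiv c(C)\bmod m$.
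\end{lemma}

\begin{proof}
Both claims about $c$ are read from \eqref{eq:action}. The coordinate $h$ is a fixed multiple of the product of $C$ with the extended real line $\widehat\bR$, which $\PSL_2(\bZ)$ preserves.
\end{proof}

Restricting a Hermitian form to $\bZ^2$ in this way is the device of \cite{sarnak} and \cite{fsz}. No shift appears here because $\widehat\bR$ passes through $\infty$. The Apollonian strip packing has also been related to binary forms, for a different purpose, by Rickards \cite{staircase}.

\begin{definition}\label{def:kleinian}
A nonempty set $\cP\subset\cS_D$ of circles with disjoint interiors is a \textit{Kleinian packing} with group $\Gamma\leq\PSL_2(\cO)$ if $\Gamma$ is geometrically finite and Zariski dense, $\Gamma$ preserves $\cP$, and the complement of the interiors is the limit set of $\Gamma$ (compare \cite{kapovich}). Let $g$ be the greatest common divisor of the $c(C)$ for $C\in\cP$. From now on the \textit{curvature} of $C\in\cP$ is the integer $n(C)=c(C)/g$.
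\end{definition}

Thus a packing is always rescaled to have coprime integer curvatures. Zariski density refers to $\PSL_2(\bC)$ as a real group.

Each circle bounds a plane in hyperbolic space $\bH^3$. The largest absolute value of its coordinates is comparable to the hyperbolic cosine of the distance from a fixed point to that plane. In particular, the planes of $\cS_D$ are locally finite. By a theorem of Borel and Harish-Chandra \cite{bhc}, $\cS_D$ is a finite union of $\PSL_2(\cO)$ orbits, and the stabilizer of each circle acts on its plane with finite coarea.

\section{The cubic strip packing}\label{sec:3}

Take $\Delta=-8$ and $D=1$, so that
\[\langle(a,b,c,h),(a',b',c',h')\rangle=\tfrac14hh'+2bb'-4ac'-4a'c.\]
Define
\[w_\emptyset=(0,0,0,-2),\quad u_1=(1,0,0,4),\quad u_2=(0,0,1,4),\quad u_3=(1,2,1,4),\]
and set $w_I=w_\emptyset+\sum_{i\in I}u_i$ for $I\subseteq\{1,2,3\}$. The $u_i$ are orthogonal, with $\langle u_i,u_i\rangle=4$ and $\langle u_i,w_\emptyset\rangle=-2$. Hence $\langle w_I,w_J\rangle=1-2|I\mathbin{\triangle}J|$. So the $w_I$ are eight circles of $\cS_1$ whose tangency graph is that of a cube. Two of them are the lines $\Im z=0$ and $\Im z=\sqrt2$, and their values of $c$ are $0,0,1,1,1,1,2,2$.

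The center of the cube is $u_0=(1,1,1,4)$. Each of the six \textit{face vectors} $f=u_0\pm u_i$ has $\langle f,f\rangle=2$ and is orthogonal to the four circles of one face.

\begin{definition}
The \textit{cubic strip packing} is the orbit of the $w_I$ under the group generated by the six reflections $v\mapsto v-\langle v,f\rangle f$.
\end{definition}

This is a polyhedral packing in the sense of Kontorovich and Nakamura \cite{nakamura}. Packings of this shape are studied in \cite{stange} and \cite{shi}. The restriction modulo $4$ in the next proof is known from that work, and we derive it for completeness.

\begin{proof}[Proof of Theorem \ref{thm:intro1}]
Let $\mathcal M\subset\bZ^4$ be the lattice spanned by the face vectors. Products of face vectors lie in $\{2,-2,-6\}$, and $\langle w_I,f\rangle\in\{0,-4\}$. Each of the six reflections therefore preserves each set $w_I+4\mathcal M$. So no curvature is $3$ modulo $4$, and no such prime is admissible.

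Next we show that $\PSL_2(\bZ)$ preserves the packing. A symmetry that permutes the $w_I$ normalizes the reflection group, so it preserves the packing. By Lemma \ref{lem:form}, the map $z\mapsto1/(1-z)$ fixes $h$ and replaces $F_C(x,y)$ with $F_C(-y,x+y)$. It fixes $w_\emptyset$ and permutes the $u_i$, whose forms are $x^2$, $y^2$, and $(x+y)^2$. Inversion in the unit circle exchanges $a$ and $c$, so it too permutes the $w_I$. Reflection in the imaginary axis is the reflection in $u_0-u_3=(0,-1,0,0)$. The last two maps compose to $z\mapsto-1/z$, which together with $z\mapsto1/(1-z)$ generates $\PSL_2(\bZ)$.

Finally, $w_{\{1,2\}}=(1,0,1,6)$ has the form $x^2+y^2$. By Lemma \ref{lem:form}, every sum of two coprime squares is a curvature. By Fermat's theorem these include $2$ and every prime congruent to $1$ modulo $4$.
\end{proof}

The circle $w_{\{2\}}$ has the form $y^2$, so all squares occur too. It follows that every admissible power of an odd prime is a curvature.

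\section{Packings with prescribed primes}\label{sec:4}

We will place finitely many class groups along parallel lines, combine their symmetry groups, and then fill the rest of the plane without creating new residue classes.

\subsection{Combining and completing}
The first lemma is a form of Klein's combination argument.

\begin{lemma}\label{lem:pingpong}
Let $G_j$ be groups of M\"obius transformations with a common subgroup $J$. Let $B_j\subset\widehat\bC$ be pairwise disjoint $J$-invariant sets such that every element of $G_j\setminus J$ maps $\widehat\bC\setminus B_j$ into $B_j$. Let $\cD_j$ be a $G_j$-invariant family of pairwise disjoint closed discs in $B_j$, and let $G$ be generated by the $G_j$.

Then every element of $G\setminus J$ maps the complement of $\bigcup B_j$ into $\bigcup B_j$. The $G$-images of the discs lie in $\bigcup B_j$, and any two of them are equal or disjoint.
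\end{lemma}

\begin{proof}
An element $\gamma\in G\setminus J$ is a product $\gamma_1\cdots\gamma_k$ with $\gamma_i\in G_{j_i}\setminus J$ and $j_i\neq j_{i+1}$. By induction it maps $\widehat\bC\setminus B_{j_k}$ into $B_{j_1}$, which gives the first claim.

Let $E\in\cD_j$ and $E'\in\cD_{j'}$. If $j_k=j'$, absorb $\gamma_k$ into $E'$. This shows $\gamma E'\subset\bigcup B_j$. If the remaining word begins with a letter of $G_j$, apply its inverse to both $E$ and $\gamma E'$. If no letters are now left, both discs belong to the given families. Otherwise the second disc lies in some $B_i$ with $i\neq j$, so it misses the first.
\end{proof}

Packings arise by cutting an arithmetic manifold along an embedded surface. This idea goes back to Millson \cite{millson} and is used for packings by Kapovich and Kontorovich \cite{kapovich}.

\begin{lemma}\label{lem:cut}
Let $\Lambda\leq\PSL_2(\cO)$ be torsion-free and of finite index. Let $\cA\subseteq\cS_D$ be nonempty and $\Lambda$-invariant, with any two of its planes equal or disjoint. Let $W$ be a component of the complement of these planes in $\bH^3$. Then the circles bounding $W$, oriented away from $W$, form a Kleinian packing whose group is the stabilizer $\Gamma$ of $W$ in $\Lambda$.
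\end{lemma}

\begin{proof}
The quotient $\Gamma\backslash W$ embeds in $\Lambda\backslash\bH^3$, so it has finite volume, and its boundary has finite area. The convex core lies in its closure. Thus the unit neighborhood of the convex core has finite volume, and $\Gamma$ is geometrically finite \cite{bowditch}.

The complement of the interiors is closed and invariant, so it contains the limit set. The stabilizer in $\Lambda$ of an oriented boundary circle preserves $W$ and has finite coarea, so every boundary circle lies in the limit set. Suppose some point lay in no interior and outside the limit set. A small disc around it would miss every circle, and hence every interior. The half-space over a small enough disc would then embed in $\Gamma\backslash W$, contradicting finite volume.

So the limit set is the complement of the interiors. It contains a circle and is not equal to that circle, so $\Gamma$ is Zariski dense.
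\end{proof}

We also need subgroup separability. If $\Gamma_0\leq\PSL_2(\cO)$ is finitely generated and $\gamma\notin\Gamma_0$, then some subgroup of finite index contains $\Gamma_0$ and not $\gamma$. This was proved for geometrically finite $\Gamma_0$ by Agol, Long, and Reid \cite{alr}. The general case follows from the tameness and covering theorems \cite{agol,calegari,canary}.

\begin{proposition}\label{prop:complete}
Let $m\geq3$, and let $\Gamma_0\leq\Lambda(m)$ be finitely generated. Let $\cY\subset\cS_D$ be a nonempty finite union of $\Gamma_0$ orbits whose circles bound pairwise disjoint closed discs. Suppose the stabilizer in $\Gamma_0$ of each circle has finite index in its stabilizer in $\PSL_2(\cO)$. Then $\cY$ lies in a Kleinian packing all of whose circles belong, up to orientation, to $\Lambda(m)\cY$.
\end{proposition}

\begin{proof}
Let $\Pi_1,\dots,\Pi_k$ be the planes of a set of orbit representatives, and let $\Gamma_j$ be the stabilizer in $\Gamma_0$ of the $j$th circle. Since $\Gamma_j\backslash\Pi_j$ has finite area and no horoball contains a complete geodesic, there is a compact $Z_j\subset\Pi_j$ such that every complete geodesic of $\Pi_j$ meets $\Gamma_jZ_j$.

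Let $W_0$ be the complement of the closed half-spaces over the discs of $\cY$. It is open, convex, and nonempty. Fix $o\in W_0$. Let $Z$ be the compact set formed by the $Z_j$, a segment from $o$ to each $\Pi_j$, and the segments from $o$ to its images under a finite generating set of $\Gamma_0$.

Only finitely many planes of $\cS_D$ meet $Z$. So for each $j$, the $\gamma\in\Lambda(m)$ for which $\gamma\Pi_j$ meets $Z$ form finitely many cosets $\gamma\Gamma_j$. By separability there is a group $\Lambda$ of finite index, with $\Gamma_0\leq\Lambda\leq\Lambda(m)$, that misses each of these cosets not contained in $\Gamma_0$. Thus a plane of $\Lambda\cY$ that meets $Z$ is a plane of $\cY$.

Suppose two distinct planes of $\Lambda\cY$ intersect. After applying an element of $\Lambda$, one of them is some $\Pi_j$ and their common geodesic meets $Z_j$. Both are then planes of $\cY$, which is impossible. So Lemma \ref{lem:cut} applies to $\Lambda\cY$. The segments in $Z$ lie in $W_0$ except for their ends on the $\Pi_j$, so they meet no plane of $\Lambda\cY$ elsewhere. Hence the component $W$ containing $o$ is preserved by $\Gamma_0$ and has every $\Pi_j$ on its boundary. Its packing contains $\cY$.
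\end{proof}

\subsection{The construction}

\begin{lemma}\label{lem:cover}
Let $p\nmid q$ be a prime such that $-p$ is not a square modulo $q$. Then $p$ is the last coefficient of a positive definite integral binary form with discriminant in $[-4q,0)$.
\end{lemma}

\begin{proof}
For $p=2$ take $x^2+2xy+2y^2$. Otherwise choose a real character $\chi$ modulo $q$ with $\chi(-p)=-1$. It is induced by the Kronecker symbol of a fundamental discriminant $d_0$ with $|d_0|\leq q$. If $d_0<0$, then $(d_0/p)=1$. If $d_0>0$, then $(d_0/p)=-1$, so one of $(-4/p)$ and $(-4d_0/p)$ equals $1$. In every case some discriminant in the stated range is a square modulo $4p$, which gives the form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro2}]
Note that $q\geq3$. Let $d$ run over the discriminants in $[-4q,0)$. Let $T_d$ be the set of points $\tau=(B+\sqrt d)/2n$ in the upper half-plane, where $Ax^2+Bxy+ny^2$ runs over the positive definite integral forms of discriminant $d$ with $n\bmod q\in R$. This set is a finite union of $\Lambda_\bZ(q)$ orbits, so hyperbolic distances between its points are bounded below. By Lemma \ref{lem:cover}, every prime with residue in $R$ occurs as $n$ for some $d$.

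We first attach a circle to each $\tau$. The conic
\[k^2-\tfrac14d\Delta\lambda^2=1\]
has a rational point, so it has positive rational points $(k_d,\lambda_d)$ with $k_d$ arbitrarily large. Define $\rho_d$ by $\coth\rho_d=k_d$. Take $k_d$ so large that the closed hyperbolic discs of radius $2\rho_d$ about the points of $T_d$ are pairwise disjoint. Since $\Im\tau\leq\sqrt{|d|}/2$, these discs lie in a strip $|\Im z|\leq s_d$ with $s_d\geq1$. Put
\[\varphi_d(z)=\lambda_dz+m_d\sqrt\Delta,\]
with integers $m_d$ chosen so that the images $B_d\subset\bC$ of these strips under the $\varphi_d$ are pairwise disjoint.

For $\tau\in T_d$, let $C_\tau$ be the image under $\varphi_d$ of the positively oriented circle of hyperbolic radius $\rho_d$ about $\tau$. Let $E_\tau$ be the image of the disc of radius $2\rho_d$. The Euclidean radius of $C_\tau$ is $\lambda_d\Im\tau\sinh\rho_d=1/(n\sqrt{|\Delta|})$, and its center is $\varphi_d(\Re\tau+i\Im\tau\cosh\rho_d)$. Let $e$ be a common denominator of all the $k_d$ and $\lambda_d^2$, and set $D=e^2$. The coordinates of $C_\tau$ are
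\begin{equation}\label{eq:coords}e\cdot\big(\lambda_d^2A+2k_dm_d+m_d^2|\Delta|n,\;\lambda_dB,\;n,\;2k_d+2m_d|\Delta|n\big).\end{equation}
These are integers, so $C_\tau\in\cS_D$.

Next we choose groups. Let $t$ be a positive integer and put $H_d=\varphi_d\Lambda_\bZ(t/\lambda_d)\varphi_d^{-1}$. Since $\varphi_d$ is defined over $K$, we may take $t$ so divisible that each $t/\lambda_d$ is a multiple of $q$ and each $H_d$ lies in $\Lambda(qe)$. Then $H_d$ permutes the $C_\tau$ with $\tau\in T_d$, and it has finitely many orbits on them. The stabilizer of $\infty$ in $H_d$ is the group $J$ generated by $z\mapsto z+t$, which does not depend on $d$. Every $M\in\PSL_2(\bZ)$ that moves $\infty$ satisfies $|\Im Mz|\leq1/|\Im z|$. Hence every element of $H_d\setminus J$ maps $\widehat\bC\setminus B_d$ into $B_d$.

Let $\Gamma_\tau$ be the stabilizer of $C_\tau$ in $\Lambda(m)$, where $m$ is a multiple of $qe$. The closure of $\widehat\bC\setminus E_\tau$ is a compact subset of the exterior of $C_\tau$, where the stabilizer acts properly discontinuously. So for large $m$, every nontrivial element of $\Gamma_\tau$ maps $\widehat\bC\setminus E_\tau$ into $E_\tau$. One $m$ serves for all $\tau$, because there are finitely many orbits and $\Lambda(m)$ is normal.

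Fix $d$, and let $G_d'$ be generated by the $\Gamma_\tau$ with $\tau\in T_d$. Apply Lemma \ref{lem:pingpong} to the groups $\Gamma_\tau$ and the sets $E_\tau$, with trivial common subgroup. It shows that the $G_d'$-images of the closed discs bounded by the $C_\tau$ form a pairwise disjoint family $\cD_d$ inside $B_d$. The group $H_d$ normalizes $G_d'$, so $G_d=G_d'H_d$ is a finitely generated group that preserves $\cD_d$.

We claim that every $\gamma'\gamma\in G_d\setminus J$, with $\gamma'\in G_d'$ and $\gamma\in H_d$, maps $\widehat\bC\setminus B_d$ into $B_d$. This was seen above if $\gamma'=1$. Otherwise, $\gamma(\widehat\bC\setminus B_d)$ misses the $H_d$-invariant set $\bigcup_{\tau\in T_d}E_\tau$, and $\gamma'$ maps it into that set by Lemma \ref{lem:pingpong}.

We may therefore apply Lemma \ref{lem:pingpong} a second time, to the $G_d$, $B_d$, and $\cD_d$. The group $\Gamma_0\leq\Lambda(qe)$ generated by the $G_d$, and the union $\cY$ of the $\Gamma_0$ orbits of the $C_\tau$, satisfy the hypotheses of Proposition \ref{prop:complete}. Let $\cP$ be the resulting packing.

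By \eqref{eq:coords} and Lemma \ref{lem:form}, every $C\in\cP$ has $c(C)\equiv\pm en\bmod qe$ for some $n$ with residue in $R$. Since $R=-R$, the number $c(C)/e$ is an integer with residue in $R$. Every prime with residue in $R$ occurs among these integers. There are infinitely many such primes, so $g=e$. Thus all primes with residue in $R$ are curvatures, and no other prime is admissible.
\end{proof}

The symmetry of $R$ was needed because Proposition \ref{prop:complete} does not control orientations. The next proposition explains the exclusion of squares, and also why the theorem stops at primes.

\begin{proposition}\label{prop:limit}
Let $F_1,\dots,F_k$ be positive definite integral binary forms, let $g\geq1$, and let $r$ be coprime to $q$. Infinitely many products of two primes in the class $r\bmod q$ are not values of any $F_i/g$. If $-r$ is a square modulo $q$, the same holds for infinitely many primes in that class.
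\end{proposition}

\begin{proof}
Let $Q$ be $4gq$ times the product of the absolute values of the discriminants. If a prime $p$ is the negative of a square unit modulo $Q$, then every one of the discriminants is a nonresidue modulo $p$. So $p$ divides each nonzero value of each $F_i/g$ to an even power. Both claims now follow from Dirichlet's theorem.
\end{proof}

\section{Relation to ring class fields}\label{sec:5}

In this section $\cP$ and its group $\Gamma$ are as in Theorem \ref{thm:intro3}. A circle whose form has discriminant $d$ accounts for a proportion of about $|d|^{-1/2}$ of the primes. We show that these proportions have a divergent sum, and that the corresponding events are nearly independent.

\subsection{A supply of circles}

\begin{lemma}\label{lem:supply}
There is a multiple $N$ of $4g$, with $\Lambda_\bZ(N)\leq\Gamma$, for which the following holds. Given $C_0\in\cP$, there are $\eta>0$ and arbitrarily large $X$ such that at least $X^{1+\eta}$ circles $C\in\cP$ satisfy
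\begin{enumerate}[(i)]
\item $|a|,|b|,|c|,|h|\leq X$;
\item $n(C)\equiv n(C_0)\bmod 2N$;
\item $d\neq0$, and every prime factor of $d$ divides $N$ or exceeds $X^\eta$;
\item every prime that divides $a$, $b$, and $c$ divides $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be the quadric \eqref{eq:quadric} over $\overline\bQ$. Its special orthogonal group acts on it transitively. If $P\in\Gamma$ is parabolic, then $P^t$ acts on the coordinates by a matrix of rational polynomials in $t$ of degree at most $2$. The algebraic group generated by these one-parameter groups is nontrivial and is normalized by $\Gamma$. Since $\Gamma$ is Zariski dense and $\PSL_2(\bC)$ is simple, it is the whole special orthogonal group. So there are parabolic $P_1,\dots,P_k\in\Gamma$ such that
\[\Psi(t)=P_1^{t_1}\cdots P_k^{t_k}\]
has Zariski dense image \cite[Proposition 2.2]{borel}.

Choose another parabolic $P_0\in\Gamma$ that does not preserve $\widehat\bR$. Let $\psi=\psi_1a+\psi_2b+\psi_3c+\psi_4h$ be a nonzero integral linear form invariant under $P_0$, and put $\Theta=\psi^2-4D\psi_4^2$. By \eqref{eq:quadric}, a prime that divides $a$, $b$, and $c$ also divides $\Theta$.

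Neither $d$ nor $\Theta$ vanishes identically on $V$. So for every $C\in V$, the polynomials
\[\Phi_C(t_0,t)=d\big(P_0^{t_0}\Psi(t)C\big)\qquad\text{and}\qquad\Theta\big(\Psi(t)C\big)\]
are nonzero. Apply the Nullstellensatz to the coefficients of $\Phi_C$, viewed as polynomials in $C$. It gives a finite set of primes outside of which $\Phi_C$ is nonzero modulo $\ell$ for every $C\in\cS_D$. Enlarge that set so that, for $\ell$ outside it, the matrices $P_i^{t_i}$ have $\ell$-integral coefficients and the first three coordinates of $P_0^{t_0}(0,0,0,1)$ are not all the zero polynomial modulo $\ell$.

Let $N$ be a multiple of $4gD$, of the excluded primes, and of all primes up to $8(k+1)$, with $\Lambda_\bZ(N)\leq\Gamma$. Replace each $P_i$ by $P_i^{2gN}$. This keeps the properties above for $\ell\nmid N$, and puts $P_i$ in $\Gamma'=\Gamma\cap\Lambda(2gN)$. Every circle of $\Gamma'C_0$ satisfies (ii) by Lemma \ref{lem:form}.

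Next we count $\Gamma'C_0$. The limit set of a finitely generated Kleinian group is totally disconnected, is a circle, or has Hausdorff dimension greater than $1$ \cite{bishop}. For geometrically finite groups this dimension is the critical exponent \cite{sullivan}. So the exponent of $\Gamma'$ exceeds $1$. Fix a point $o$ on the plane $\Pi$ of $C_0$, and let $H$ be the stabilizer of $C_0$ in $\Gamma'$. If $x\in\bH^3$ has projection $x'$ to $\Pi$, then for $s>1$,
\[\sum_{\gamma\in H}\cosh^{-s}\mathrm{dist}(x,\gamma o)=\cosh^{-s}\mathrm{dist}(x,\Pi)\sum_{\gamma\in H}\cosh^{-s}\mathrm{dist}(x',\gamma o).\]
The last sum is bounded uniformly in $x'$, since $Ho$ is a separated subset of a hyperbolic plane. Write $\|C\|$ for the largest absolute value of a coordinate. Summing over cosets of $H$ bounds the Poincar\'e series of $\Gamma'$ by a multiple of $\sum_{C\in\Gamma'C_0}\|C\|^{-s}$. The latter therefore diverges for some $s>1$. After decreasing $s$ slightly, there are arbitrarily large $Y$ such that at least $Y^s$ circles $C\in\Gamma'C_0$ have $\|C\|\leq Y$.

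Fix such a $C$, and let $T=\lfloor Y^\epsilon\rfloor$ for a small fixed $\epsilon>0$. For squarefree $m\leq T$ coprime to $N$, the number of integer points $(t_0,t)\in[1,T]^{k+1}$ with $m\mid\Phi_C(t_0,t)$ is $\nu(m)T^{k+1}+O(mT^k)$. Here $\nu$ is multiplicative, and $\nu(\ell)\leq4(k+1)/\ell\leq1/2$ because $\Phi_C$ has degree at most $4(k+1)$. The fundamental lemma of the sieve \cite[Chapter 6]{opera} gives $\theta\in(0,1)$, depending only on $k$, such that
\begin{equation}\label{eq:sifted}\gg T^{k+1}(\log T)^{-4(k+1)}\end{equation}
points make $\Phi_C$ indivisible by every prime $\ell<T^\theta$ with $\ell\nmid N$. This is uniform in $C$.

We remove the points that violate (iv), in the manner of Ekedahl's sieve \cite{ekedahl}. Only $O(T^k)$ points have $\Theta(\Psi(t)C)=0$. At any other point counted in \eqref{eq:sifted}, suppose that $\ell\nmid N$ divides the first three coordinates of $P_0^{t_0}\Psi(t)C$. Then $\ell\mid\Phi_C$, so $\ell\geq T^\theta$. Also $\ell$ divides $\Theta(\Psi(t)C)$, a nonzero integer of size $Y^{O(1)}$ that does not depend on $t_0$. For each $t$ there are thus $O_\epsilon(1)$ possible $\ell$. Modulo such an $\ell$, the circle is a unit multiple of $(0,0,0,1)$. By the choice of $N$, this can happen for at most two classes of $t_0$ modulo $\ell$. In all we remove $O_\epsilon(T^{k+1-\theta})$ points, which is fewer than \eqref{eq:sifted} for large $Y$.

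Assign to $C$ the circle $P_0^{t_0}\Psi(t)C$ for one surviving point. This assignment is at most $T^{k+1}$-to-one. It yields at least $Y^sT^{-k-1}$ circles, with coordinates bounded by some $X\asymp YT^{2k+2}$. The lemma follows on taking first $\epsilon$ and then $\eta$ small.
\end{proof}

\subsection{The primes of one circle}
Fix $N$ as in Lemma \ref{lem:supply}, and let $\omega$ be a primitive $2N$th root of unity. Implied constants may depend on $\cP$ and $N$. We refer to \cite{cox} for orders, forms, and ring class fields.

\begin{lemma}\label{lem:field}
Suppose $C\in\cP$ has $d\neq0$, has curvature $n$ coprime to $N$, and satisfies \emph{(iv)}. Then $d<0$. There are a finite Galois extension $L_d/\bQ$ containing $\sqrt d$ and depending only on $d$, and an element $\sigma_C\in\Gal(L_d/\bQ)$, with the following properties.
\begin{enumerate}[(a)]
\item Every prime $p\nmid Nd$ whose Frobenius class contains $\sigma_C$ is a curvature.
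\item $[L_d:\bQ]\ll\sqrt{|d|}\log|d|$.
\item Every Galois subfield of $L_d$ that does not contain $\sqrt d$ is abelian. Every abelian subfield lies in $\bQ(\omega,\sqrt\ell:\ell\mid d,\ \ell\nmid N)$, where $\ell$ runs over primes.
\item On $L_d\cap\bQ(\omega)$, the element $\sigma_C$ agrees with $\omega\mapsto\omega^n$.
\item At most $O(X/\sqrt{|d|})$ such circles with $\|C\|\leq X$ share a given pair $(d,\sigma_C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The limit set contains $\widehat\bR$, so the interior of $C$ misses $\widehat\bR$. Hence $h^2\geq4D$, which gives $d<0$, and $c>0$. The form
\[G(x,y)=F_C(gx,y)/g=gax^2+bxy+ny^2\]
has discriminant $d$. It is primitive by (iv), as $n$ is coprime to $N$. With $\tau=(b+\sqrt d)/2n$ we have $G(x,y)=n|x\tau+y|^2$. The lattice $\fa=\bZ\tau+\bZ$ is an invertible fractional ideal of the order $\cO_d$ of discriminant $d$, and $\fa^{-1}$ is an integral ideal of norm $n$.

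Let $L_d$ be the ray class field of $\cO_d$ modulo $N$. This is the abelian extension of $\bQ(\sqrt d)$ attached by class field theory to the open subgroup
\[U=\{u\in(\cO_d\otimes\widehat\bZ)^\times:u\equiv1\bmod N\}\]
of the finite ideles. Its Galois group over $\bQ(\sqrt d)$ is the group of invertible ideals prime to $N$, modulo principal ideals with a generator congruent to $1$ modulo $N$. It is Galois over $\bQ$ because $U$ is stable under conjugation. It has degree at most $N^2$ over the ring class field of $\cO_d$, so the usual upper bound for class numbers gives (b). Let $\sigma_C$ be the Artin symbol of $\fa^{-1}$. Compatibility of Artin symbols with norms gives (d).

For (a), the prime $p$ splits in $\bQ(\sqrt d)$, and one of the ideals $\fp\subset\cO_d$ above it has Artin symbol $\sigma_C$. So $\fp\fa=\xi\cO_d$ with $\xi\equiv1\bmod N$. Since $\xi\in\fa$, and $\fa$ agrees with $\cO_d$ locally at the primes dividing $N$, we have $\xi=x\tau+y$ with $(x,y)\equiv(0,1)\bmod N$. Taking norms gives $G(x,y)=p$. Thus $x$ and $y$ are coprime, and so are $gx$ and $y$. Hence $(gx,y)$ is the bottom row of some $M\in\Lambda_\bZ(N)$, and $n(MC)=p$ by Lemma \ref{lem:form}.

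For (c), the Galois group of a subfield that is Galois over $\bQ$ and does not contain $\sqrt d$ is a quotient of $\Gal(L_d/\bQ(\sqrt d))$, so it is abelian. The norms of elements of $U$ act trivially on any abelian subfield. These norms include $\bZ_\ell^\times$ for $\ell\nmid Nd$, the squares in $\bZ_\ell^\times$ for $\ell\nmid N$, and $(1+N\bZ_\ell)^2=1+2N\bZ_\ell$ for $\ell\mid N$. The field they cut out is the one in (c).

For (e), the pair $(d,\sigma_C)$ determines the proper class of $G$, and $G$ determines $C$ up to the sign of $h$. So we are counting points $\tau$ of a single $\PSL_2(\bZ)$ orbit with
\[\cosh\mathrm{dist}(\tau,i)=(ga+n)/\sqrt{|d|}\ll X/\sqrt{|d|}.\]
Their number is at most twice the number of points of the orbit of $i$ in some disc of the same radius. That orbit is separated, so comparing areas gives the bound.
\end{proof}

\subsection{Covering the Galois group}

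\begin{proof}[Proof of Theorem \ref{thm:intro3}]
Let $\mu$ be the Haar probability measure on $\Gal(\overline\bQ/\bQ)$. For $C$ as in Lemma \ref{lem:field}, let $A_C$ be the open set of automorphisms that restrict to $\sigma_C$. Let $A$ be the union of all the $A_C$. Fix $C_0\in\cP$ with $n(C_0)$ coprime to $N$, and let $\Omega$ be the set of automorphisms that send $\omega$ to $\omega^{n(C_0)}$. We claim that
\begin{equation}\label{eq:null}\mu(\Omega\setminus A)=0.\end{equation}

Take $\eta$, a large $X$, and the circles provided by Lemma \ref{lem:supply}. Their discriminants satisfy $|d|\leq5X^2$, so each has at most $3/\eta$ prime factors not dividing $N$. By (c), every abelian subfield of $L_d$ has degree at most $\kappa=2N\cdot2^{3/\eta}$. Let $A_d$ be the union of the $A_C$ over those of our circles that have discriminant $d$. It is a disjoint union of some number $k_d$ of cosets of $\Gal(\overline\bQ/L_d)$. By (e) we have $\sum_dk_dX/\sqrt{|d|}\gg X^{1+\eta}$, so (b) gives
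\begin{equation}\label{eq:mass}\sum_d\mu(A_d)=\sum_d\frac{k_d}{[L_d:\bQ]}\gg\frac{X^\eta}{\log X}.\end{equation}

A given quadratic field equals $\bQ(\sqrt d)$ for only $O(\log X)$ of these $d$. Indeed, writing $d=d_1f^2$ with $d_1$ squarefree turns \eqref{eq:quadric} into $h^2-\Delta d_1f^2=4D$. If $\Delta d_1$ is a square, this has $O(1)$ solutions. Otherwise $h+f\sqrt{\Delta d_1}$ generates one of $O(1)$ ideals of norm $4D$ in a real quadratic field, whose fundamental unit is at least $(1+\sqrt5)/2$. This leaves $O(\log X)$ solutions with $|h|\leq X$, uniformly in $d_1$.

Now fix a finite Galois extension $E/\bQ$ containing $\omega$, and a coset $B\subseteq\Omega$ of $\Gal(\overline\bQ/E)$. Let $\mu_B$ be the normalized restriction of $\mu$ to $B$. We let $X$ grow with $E$ fixed. Discard the $O_E(\log X)$ values of $d$ with $\sqrt d\in E$, which does not affect \eqref{eq:mass}.

For the other $d$, the field $L_d\cap E$ is abelian by (c). Once $X$ is large, it is unramified at all primes above $X^\eta$, so (c) places it inside $\bQ(\omega)$. By (d) and (ii), $\sigma_C$ agrees on this field with the elements of $B$. Hence $A_C$ meets $B$, and
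\begin{equation}\label{eq:single}\mu_B(A_C)=\frac1{[L_dE:E]}\geq\frac1{[L_d:\bQ]}.\end{equation}
In particular, $S=\sum_d\mu_B(A_d)\gg X^\eta/\log X$.

The field $L_dE$ has at most $\kappa[E:\bQ]$ quadratic subfields. So for each $d$, only $O_{E,\kappa}(\log X)$ values $d'$ have $\sqrt{d'}\in L_dE$. For every other $d'$, the field $L_{d'}\cap L_dE$ is abelian by (c), so it has degree at most $\kappa$. If $C$ and $C'$ have discriminants $d$ and $d'$, then \eqref{eq:single} gives
\[\mu_B(A_C\cap A_{C'})\leq\frac{\mu_B(A_C)}{[L_{d'}L_dE:L_dE]}\leq\frac{\kappa\,\mu_B(A_C)}{[L_{d'}:\bQ]}\leq\kappa\,\mu_B(A_C)\mu_B(A_{C'}).\]
Summing over distinct cosets gives the same inequality for $A_d$ and $A_{d'}$. By the Cauchy--Schwarz inequality,
\[\mu_B(A)\geq\frac{S^2}{\sum_{d,d'}\mu_B(A_d\cap A_{d'})}\geq\frac{S^2}{\kappa S^2+O_{E,\kappa}(S\log X)}.\]
Letting $X$ grow yields $\mu_B(A)\geq1/\kappa$. This bound depends on neither $E$ nor $B$.

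Let $Z=\Omega\setminus A$, and let $Z_E$ be the union of the cosets of $\Gal(\overline\bQ/E)$ that meet $Z$. We have shown $\mu(Z)\leq(1-1/\kappa)\mu(Z_E)$. Since $Z$ is closed, $Z_E$ decreases to $Z$ as $E$ exhausts $\overline\bQ$. So $\mu(Z)=0$, which is \eqref{eq:null}.

There are finitely many sets $\Omega$, and every admissible prime not dividing $N$ acts on $\omega$ as the elements of one of them do. By \eqref{eq:null}, finitely many sets $A_C$ cover their union up to a set of measure less than $\eps$. Let $L$ be generated by the corresponding fields $L_d$ and the roots of unity of orders $2N|d|$. A prime unramified in $L$ divides none of the numbers $Nd$. Let $\Sigma$ be the union of the conjugates of the images of these $A_C$ in $\Gal(L/\bQ)$. The first claim of the theorem is (a), and the second follows from Chebotarev's theorem.
\end{proof}

\begin{corollary}\label{cor:sparse}
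Let $\cP$ be as in Theorem \ref{thm:intro3}. Let $p_1<p_2<\cdots$ be primes whose Frobenius classes are equidistributed in every finite Galois extension of $\bQ$. Then the indices $j$ for which $p_j$ is admissible and is not a curvature have density zero, however fast the sequence grows.
\end{corollary}

\begin{proof}
In the last proof, all but finitely many missing admissible primes have Frobenius in a conjugation-invariant subset of $\Gal(L/\bQ)$ of proportion less than $\eps$.
\end{proof}

It remains to connect the hypothesis of Theorem \ref{thm:intro3} with the packings of \cite{martin}. We use two properties of an immediate tangency packing $\cP$ from that paper. It lies in a set $\cA\subseteq\cS_D$ that is invariant under some $\Lambda(m)$, and every circle of $\cA$ lies in the closure of the interior of a circle of $\cP$.

\begin{corollary}\label{cor:itp}
The conclusions of Theorem \ref{thm:intro3} and Corollary \ref{cor:sparse} hold for every immediate tangency packing that contains a line. In particular, they hold for the Apollonian strip packing.
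\end{corollary}

\begin{proof}
We may assume $m\geq3$. No circle of $\cA$ crosses a circle of $\cP$, so any two planes of $\Lambda(m)\cP$ are equal or disjoint. The complement $W$ of the closed half-spaces over the circles of $\cP$ meets none of these planes. By Lemma \ref{lem:cut}, $\cP$ is Kleinian, and its group $\Gamma$ contains the stabilizer in $\Lambda(m)$ of each of its circles.

A line in $\cS_D$ passes through two points of $K$, so an affine map $\varphi$ over $K$ carries it to $\widehat\bR$. The packing $\varphi\cP$ lies in some $\cS_{D'}$ and has the same curvatures as $\cP$ after rescaling. The group $\varphi\Lambda(m)\varphi^{-1}$ contains some $\Lambda(m')$ with finite index. So $\varphi\cP$ is Kleinian with group $\varphi\Gamma\varphi^{-1}\cap\Lambda(m')$, which contains $\Lambda_\bZ(m')$.
\end{proof}

\end{document}
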